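\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\SD{\mathsf{SD}}
\def\col{\mathsf{cols}}
\def\GQ{G\hspace{-0.2mm}Q}
\def\GP{G\hspace{-0.2mm}P}
\def\SetShYTP{{\rm SetShYT}_P}
\def\SetShYTQ{{\rm SetShYT}_Q}
\def\quand{\quad\text{and}\quad}

\begin{document}
\title{Expanding $K$-theoretic Schur $Q$-functions \\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chiu and Marberg's formula for a $K$-theoretic Schur
$Q$-function as a linear combination of $K$-theoretic Schur $P$-functions.
Starting from Ikeda and Naruse's definition of these functions, the proof
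consists of one antisymmetry and one induction over the rows of a strict
partition. The same argument gives a factorial version of the formula.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of an identity of Chiu and
Marberg \cite{CM} between the \emph{$K$-theoretic Schur $P$- and $Q$-functions}
of Ikeda and Naruse \cite{IN}. We first set up the notation needed to state it.

A \emph{strict partition} with $\ell(\lambda)=r$ parts is a sequence of integers
$\lambda=(\lambda_1>\dots>\lambda_r>0)$. Its \emph{shifted diagram} is
\[
\SD_\lambda := \{(i,j)\in\ZZ\times\ZZ : 1\leq i\leq r,\ i\leq j<i+\lambda_i\},
\]
and $|\lambda|:=|\SD_\lambda|$. We picture $(i,j)$ as a box in row $i$ and column
$j$, in French notation, so that $(i+1,j)$ is directly above $(i,j)$.

A \emph{semistandard set-valued shifted tableau} of shape $\lambda$ assigns to
each box of $\SD_\lambda$ a nonempty finite subset of $\{1'<1<2'<2<\cdots\}$,
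subject to two rules:
\begin{enumerate}
\item[(T1)] Each letter in a box is less than or equal to each letter in the
boxes directly above it and directly to its right.
\item[(T2)] An unprimed letter lies in at most one box of each column, and a
primed letter lies in at most one box of each row.
\end{enumerate}
These tableaux form a set $\SetShYTQ(\lambda)$. Those whose diagonal boxes
$(i,i)$ contain only unprimed letters form a subset $\SetShYTP(\lambda)$. If the
letters $i$ and $i'$ occur $m_i$ times in total in $T$, then put
$x^T:=\prod_i x_i^{m_i}$ and $|T|:=\sum_i m_i$. Our objects of study are the
following elements of $\ZZ[\beta][[x_1,x_2,\dots]]$:
\begin{equation}\label{def-eq}
\GP_\lambda := \sum_{T\in\SetShYTP(\lambda)} \beta^{|T|-|\lambda|}x^T
\quand
\GQ_\lambda := \sum_{T\in\SetShYTQ(\lambda)} \beta^{|T|-|\lambda|}x^T.
\end{equation}
They represent $K$-theoretic Schubert classes of maximal orthogonal and
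Lagrangian Grassmannians \cite[\S8]{IN}. At $\beta=0$ they become Schur's
functions $P_\lambda$ and $Q_\lambda$, which satisfy
$Q_\lambda=2^{\ell(\lambda)}P_\lambda$.

Lewis and Marberg \cite[Conj.~5.15]{LM} proposed a replacement for this relation
when $\beta$ is arbitrary, and Chiu and Marberg proved it. For a strict partition
$\mu$, let $\Lambda(\mu)$ consist of the strict partitions $\lambda$ with
$\ell(\lambda)=\ell(\mu)$ and $\lambda_i\in\{\mu_i,\mu_i+1\}$ for every $i$. The
last condition says that $\SD_\lambda\supseteq\SD_\mu$ and that
$\SD_{\lambda/\mu}:=\SD_\lambda\setminus\SD_\mu$ is a \emph{vertical strip}.
Write $|\lambda/\mu|$ for the number of boxes in this strip and
$\col(\lambda/\mu)$ for the number of columns that it meets.

\begin{theorem}[{Chiu and Marberg \cite[Thm.~1.1]{CM}}]\label{main-thm}
Every strict partition $\mu$ satisfies
\begin{equation}\label{main-eq}
\GQ_\mu = 2^{\ell(\mu)}\sum_{\lambda\in\Lambda(\mu)}
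(-1)^{\col(\lambda/\mu)}(-\beta/2)^{|\lambda/\mu|}\,\GP_\lambda.
\end{equation}
\end{theorem}

The proof in \cite[\S3]{CM} and the one given here have the same starting point.
Ikeda and Naruse define $\GP_\mu$ and $\GQ_\mu$ by applying a symmetrizing
operator to $\prod_i x_i^{\mu_i}$ and to $\prod_i(2+\beta x_i)x_i^{\mu_i}$,
respectively. The difficulty is that the second product may contain monomials
whose exponents are not strictly decreasing.

Chiu and Marberg first treat partitions with consecutive parts. They multiply out
the whole product, prove two kinds of relations among the resulting terms, and
cancel these terms along the edges of a recursively constructed directed graph.
They then reach general $\mu$ through a factorization lemma for partial
symmetrizations and a further induction. Marberg and Wen \cite[Cor.~4.22]{MW}
later found a non-symmetric generalization of \eqref{main-eq} for orthogonal
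Grothendieck polynomials. To recover Theorem~\ref{main-thm} from it, one passes
to stable limits and identifies these limits with $\GP$- and $\GQ$-functions.

We instead expand the factors $2+\beta x_i$ one at a time, beginning with the
last. Whenever the term $2$ would leave $x_i$ and $x_{i+1}$ with the same
exponent, an antisymmetry lets us replace the factor $2+\beta x_i$ by
$-\beta x_i$. Repeated exponents then never arise, and the coefficients in
\eqref{main-eq} appear as products with one factor $2$, $\beta$, or $-\beta$ for
each row. All shapes are handled together. The graph, the second kind of
relation, and the factorization lemma are not needed.

The antisymmetry itself (Lemma~\ref{anti-lem}) is not new. It is the case of
adjacent indices in \cite[Lem.~3.2]{CM}, and we include its short proof. It is
also the shifted counterpart of a known straightening relation for stable
Grothendieck polynomials; see Buch \cite{Buch} and Allman and Rim\'anyi
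\cite{AR}. Our contribution is the row-by-row expansion, which shows that this
relation alone suffices.

Section~\ref{prelim-sect} states the formulas of Ikeda and Naruse, and
Section~\ref{exp-sect} contains the proof of Theorem~\ref{main-thm}. In
Section~\ref{fact-sect} we extend the result to factorial functions.

\section{Preliminaries}\label{prelim-sect}

Fix integers $n\geq r\geq 0$ and write $x\oplus y:=x+y+\beta xy$. The symmetric
group $S_n$ acts on $\QQ(\beta)(x_1,\dots,x_n)$ by permuting $x_1,\dots,x_n$.
Define a $\QQ(\beta)$-linear operator $\Phi$ on this field by
\[
\Phi(f) := \frac{1}{(n-r)!}\sum_{w\in S_n} w(f\,\Pi)
\quad\text{where}\quad
\Pi := \prod_{i=1}^r\prod_{j=i+1}^n
\frac{(x_i\oplus x_j)(1+\beta x_j)}{x_i-x_j}.
\]
For a power series $F$, the notation $F(x_1,\dots,x_n)$ means that all $x_i$ with
$i>n$ are set to zero.

The next statement is the only result that we quote. Its formulas are Ikeda and
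Naruse's definition \cite[Def.~2.1]{IN}, with all equivariant parameters equal to
zero. Their agreement with \eqref{def-eq} is \cite[Thm.~9.1]{IN}.

\begin{theorem}[Ikeda and Naruse \cite{IN}]\label{in-thm}
For each strict partition $\lambda$ with exactly $r$ parts,
\[
\GP_\lambda(x_1,\dots,x_n) = \Phi\Bigl(\prod_{i=1}^r x_i^{\lambda_i}\Bigr),
\qquad
\GQ_\lambda(x_1,\dots,x_n) =
\Phi\Bigl(\prod_{i=1}^r (2+\beta x_i)x_i^{\lambda_i}\Bigr).
\]
\end{theorem}

\section{Expansions}\label{exp-sect}

The proof of Theorem~\ref{main-thm} requires one lemma.

\begin{lemma}\label{anti-lem}
If $1\leq k<r$ and $f$ is symmetric in $x_k$ and $x_{k+1}$, then
$\Phi\bigl((1+\beta x_k)f\bigr)=0$.
\end{lemma}

\begin{proof}
Since $k+1\leq r$, the transposition $s=(k,k+1)$ permutes the factors of $\Pi$
with $(i,j)\neq(k,k+1)$. The remaining factor, multiplied by $1+\beta x_k$, is
\[
\frac{(x_k\oplus x_{k+1})(1+\beta x_k)(1+\beta x_{k+1})}{x_k-x_{k+1}},
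\]
which $s$ negates. Thus $s$ negates $(1+\beta x_k)f\,\Pi$, and the terms indexed
by $w$ and $ws$ cancel in the sum over $S_n$.
\end{proof}

As $2+\beta x_k=-\beta x_k+2(1+\beta x_k)$, the operator $\Phi$ takes the same
value on $(2+\beta x_k)f$ and $-\beta x_kf$ for every such $f$.

\begin{example}
Let $\mu=(3,2)$. Expanding only the factor $2+\beta x_2$ gives
\[
(2+\beta x_1)(2+\beta x_2)x_1^3x_2^2
= 2(2+\beta x_1)x_1^3x_2^2+\beta(2+\beta x_1)x_1^3x_2^3.
\]
We multiply out the first term, and in the second we replace $2+\beta x_1$ by
$-\beta x_1$. The result is $4x_1^3x_2^2+2\beta x_1^4x_2^2-\beta^2x_1^4x_2^3$, so
$\GQ_{(3,2)}=4\GP_{(3,2)}+2\beta\GP_{(4,2)}-\beta^2\GP_{(4,3)}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $r=\ell(\mu)$. Each monomial involves finitely many variables, so it is
enough to prove \eqref{main-eq} in $x_1,\dots,x_n$ for every $n\geq r$.

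For $0\leq k\leq r$, let $\Lambda_k$ be the set of strictly decreasing sequences
$\lambda=(\lambda_{k+1},\dots,\lambda_r)$ with $\lambda_i\in\{\mu_i,\mu_i+1\}$.
Thus $\Lambda_r$ contains only the empty sequence and $\Lambda_0=\Lambda(\mu)$.
Setting $\lambda_{r+1}:=0$, we always have $\lambda_{i+1}\leq\mu_i$, because
$\mu$ is strict. For $\lambda\in\Lambda_k$ and $k<i\leq r$ let
\[
c_i(\lambda) :=
\begin{cases}
2 & \text{if }\lambda_i=\mu_i,\\
\beta & \text{if }\lambda_i=\mu_i+1\text{ and }\lambda_{i+1}<\mu_i,\\
-\beta & \text{if }\lambda_i=\mu_i+1\text{ and }\lambda_{i+1}=\mu_i,
\end{cases}
\]
and define
\begin{equation}\label{F-eq}
F_k := \sum_{\lambda\in\Lambda_k}\
\prod_{i=1}^k(2+\beta x_i)x_i^{\mu_i}
\prod_{i=k+1}^r c_i(\lambda)x_i^{\lambda_i}.
\end{equation}

We claim that $\Phi(F_k)=\Phi(F_{k-1})$ for $1\leq k\leq r$. Write the term of
$F_k$ indexed by $\lambda\in\Lambda_k$ as $(2+\beta x_k)f$, and compare it with
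the terms of $F_{k-1}$ indexed by the extensions
$(\lambda_k,\lambda_{k+1},\dots,\lambda_r)\in\Lambda_{k-1}$ of $\lambda$.
\begin{enumerate}
\item[(a)] If $\lambda_{k+1}<\mu_k$, then $\lambda_k$ may be $\mu_k$ or
$\mu_k+1$. The corresponding terms are $2f$ and $\beta x_kf$, whose sum is
$(2+\beta x_k)f$.
\item[(b)] If $\lambda_{k+1}=\mu_k$, then $k<r$ and $\lambda_k$ must be
$\mu_k+1$. The corresponding term is $-\beta x_kf$, which differs from
$(2+\beta x_k)f$ by $2(1+\beta x_k)f$. By Lemma~\ref{anti-lem}, $\Phi$ kills this
difference, since $f$ involves $x_k$ and $x_{k+1}$ only through the factor
$(x_kx_{k+1})^{\mu_k}$.
\end{enumerate}
Summing over $\lambda\in\Lambda_k$ proves the claim. By Theorem~\ref{in-thm},
\[
\GQ_\mu(x_1,\dots,x_n)=\Phi(F_r)=\Phi(F_0)
=\sum_{\lambda\in\Lambda(\mu)}c_1(\lambda)\cdots c_r(\lambda)\,
\GP_\lambda(x_1,\dots,x_n).
\]

It remains to read off the coefficients. If $\lambda_i=\mu_i+1$, then the box of
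$\SD_{\lambda/\mu}$ in row $i$ is $(i,i+\mu_i)$, and the box directly above it
belongs to $\SD_\lambda$ exactly when $\lambda_{i+1}=\mu_i$. So the top box in
each column of $\SD_{\lambda/\mu}$ contributes $\beta$, every other box of
$\SD_{\lambda/\mu}$ contributes $-\beta$, and each of the remaining
$r-|\lambda/\mu|$ rows contributes $2$. Hence
\[
c_1(\lambda)\cdots c_r(\lambda)
=2^{r-|\lambda/\mu|}(-1)^{\col(\lambda/\mu)}(-\beta)^{|\lambda/\mu|},
\]
which is the coefficient of $\GP_\lambda$ in \eqref{main-eq}.
\end{proof}

\section{Factorial analogues}\label{fact-sect}

The argument above also works with equivariant parameters $b=(b_1,b_2,\dots)$.
Enlarge the field of scalars to $\QQ(\beta,b_1,b_2,\dots)$, which does not affect
the proof of Lemma~\ref{anti-lem}, and let
$p_m(x):=x(x\oplus b_1)\cdots(x\oplus b_{m-1})$ for $m\geq1$. For a strict
partition $\lambda$ with $r$ parts, \cite[Def.~2.1]{IN} gives
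\[
\begin{aligned}
\GP_\lambda(x_1,\dots,x_n\,|\,0,b)
&= \Phi\Bigl(\prod_{i=1}^r p_{\lambda_i}(x_i)\Bigr),\\
\GQ_\lambda(x_1,\dots,x_n\,|\,b)
&= \Phi\Bigl(\prod_{i=1}^r (2+\beta x_i)\,p_{\lambda_i}(x_i)\Bigr).
\end{aligned}
\]
The parameter sequence $(0,b_1,b_2,\dots)$ in the first line is the one
associated with odd orthogonal Grassmannians; see \cite[\S6.1]{IN} and
\cite[\S2]{BIIY}. We have not seen the following identity stated elsewhere.
Setting every $b_i=0$ turns it into Theorem~\ref{main-thm}.

\begin{theorem}
If $\mu$ is a strict partition with $r\leq n$ parts, then
\[
\GQ_\mu(x_1,\dots,x_n\,|\,b)=\sum_{\lambda\in\Lambda(\mu)}
d_1(\lambda)\cdots d_r(\lambda)\,\GP_\lambda(x_1,\dots,x_n\,|\,0,b),
\]
where $\lambda_{r+1}:=0$ and
\[
d_i(\lambda):=
\begin{cases}
(2+\beta b_{\mu_i})/(1+\beta b_{\mu_i}) & \text{if }\lambda_i=\mu_i,\\
\beta/(1+\beta b_{\mu_i})
 & \text{if }\lambda_i=\mu_i+1\text{ and }\lambda_{i+1}<\mu_i,\\
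-\beta & \text{if }\lambda_i=\mu_i+1\text{ and }\lambda_{i+1}=\mu_i.
\end{cases}
\]
\end{theorem}

\begin{proof}
In \eqref{F-eq}, replace $x_i^{\mu_i}$, $x_i^{\lambda_i}$, and $c_i$ by
$p_{\mu_i}(x_i)$, $p_{\lambda_i}(x_i)$, and $d_i$. The theorem says that
$\Phi(F_r)=\Phi(F_0)$, so we again check that $\Phi(F_k)=\Phi(F_{k-1})$. Let
$(2+\beta x_k)f$ be the term of $F_k$ indexed by $\lambda\in\Lambda_k$ and put
$t:=b_{\mu_k}$, so that $p_{\mu_k+1}(x_k)=(x_k\oplus t)\,p_{\mu_k}(x_k)$. In case
(a), the two extensions of $\lambda$ contribute
\[
\frac{2+\beta t}{1+\beta t}\,f+\frac{\beta}{1+\beta t}\,(x_k\oplus t)f
=(2+\beta x_k)f
\]
to $F_{k-1}$. In case (b), the unique extension contributes
\[
-\beta(x_k\oplus t)f=(2+\beta x_k)f-(2+\beta t)(1+\beta x_k)f.
\]
Here $f$ involves $x_k$ and $x_{k+1}$ only through
$p_{\mu_k}(x_k)\,p_{\mu_k}(x_{k+1})$, so $\Phi$ kills the last term by
Lemma~\ref{anti-lem}.
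\end{proof}

\begin{thebibliography}{9}

\bibitem{AR} J. Allman and R. Rim\'anyi,
An iterated residue perspective on stable Grothendieck polynomials,
preprint, {\tt arXiv:1408.1911}.

\bibitem{BIIY} K. Brahma, T. Ikeda, S. Iwao, and Y. Yang,
Neutral-fermion constructions of factorial $gp$- and $gq$-functions,
preprint, {\tt arXiv:2603.20865}.

\bibitem{Buch} A. S. Buch,
Grothendieck classes of quiver varieties,
\emph{Duke Math. J.} \textbf{115} (2002), 75--103.

\bibitem{CM} Y.-C. Chiu and E. Marberg,
Expanding $K$-theoretic Schur $Q$-functions,
\emph{Algebr. Comb.} \textbf{6} (2023), 1419--1445.
Numbering follows {\tt arXiv:2111.08993}.

\bibitem{IN} T. Ikeda and H. Naruse,
$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions,
\emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem{LM} J. B. Lewis and E. Marberg,
Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials,
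\emph{Math. Z.} \textbf{299} (2021), 1929--1972.

\bibitem{MW} E. Marberg and J. Wen,
On some Grothendieck expansions,
preprint, {\tt arXiv:2412.18963}.

\end{thebibliography}

\end{document}
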